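\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\title{The smallest complex Lie algebras isomorphic to their conjugate and not defined over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
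\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Demarche showed that a complex Lie algebra can be isomorphic to its conjugate without having a real form. His example has dimension $10$, and De Medts found one of dimension $9$. We prove that such a Lie algebra exists in dimension $n$ if and only if $n\geq 8$, and that a nilpotent one exists if and only if $n\geq 9$. Our examples are explicit and can be built from any quaternion division algebra in characteristic not $2$. In addition, we show that the analogous descent property fails over a field of characteristic zero exactly when this field has cohomological dimension at least $2$.
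\end{abstract}

\maketitle

\section{Introduction}

This note answers the following question: in which dimensions can a complex Lie algebra be isomorphic to its conjugate and yet have no real form? We call such a Lie algebra \emph{pseudo-real}, as is customary for Riemann surfaces. All Lie algebras are finite-dimensional.

The question has an analogue over any field $K$, with separable closure $K^s$ and Galois group $\Gamma:=\Gal(K^s/K)$. One says that a Lie algebra over $K^s$ has \emph{field of moduli} $K$ if it is isomorphic to each of its conjugates under $\Gamma$, and one asks whether it then comes from a Lie algebra over $K$. The gap between fields of moduli and fields of definition has been studied at length for curves and other varieties (see for instance Shimura \cite{S72}, D\`ebes--Emsalem \cite{DE99}, Bresciani--Vistoli \cite{BV24} and Bragg--Lieblich \cite{BL24}).

For Lie algebras, the known results are as follows. Der\'e conjectured that pseudo-real Lie algebras do not exist \cite[Conjecture 1]{Dere}. He proved this up to dimension $4$ \cite[Proposition 5.8]{Dere}, and observed that it holds for nilpotent Lie algebras up to dimension $7$. Demarche \cite[Theorem 1]{Dem} disproved the conjecture by showing that a $2$-step nilpotent counterexample of dimension $10$ exists. His argument applies to every field $K$ of characteristic zero with $\Br(K)[2]\neq0$.

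Borovoi, de Graaf and Guralnick \cite{BGG} then gave an explicit $2$-step nilpotent example in each dimension $\geq 10$, and reported computer calculations showing that $10$ is minimal in that class. Most recently, De Medts \cite{DM} constructed a $5$-step nilpotent example of dimension $9$, and left open the existence of a nilpotent one of dimension $8$. Thus the least dimension of a pseudo-real Lie algebra was known to lie between $5$ and $9$, and to be $8$ or $9$ in the nilpotent case.

Our main result determines both numbers.

\begin{theorem}\label{thm main}
Let $n$ be a positive integer.
\begin{enumerate}
\item There is a pseudo-real Lie algebra of dimension $n$ if and only if $n\geq 8$. It can then be chosen solvable.
\item There is a pseudo-real nilpotent Lie algebra of dimension $n$ if and only if $n\geq 9$.
\end{enumerate}
\end{theorem}

The existence statement in (2) is due to De Medts in dimension $9$, and to the authors above in higher dimensions. An example of dimension $8$ has basis $x,y,e_1,e_2,f_1,f_2,a,z$ and non-zero brackets
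\begin{equation}\label{eq table}
\begin{gathered}
{}[x,e_1]=e_1+if_1,\quad [x,e_2]=e_2-if_2,\quad [x,f_l]=[y,e_l]=f_l\quad(l=1,2),\\
[x,a]=2a-2z,\quad [x,z]=[y,a]=2z,\quad [e_1,e_2]=a,\\
[e_1,f_1]=[e_2,f_2]=z,\quad [e_1,f_2]=(1-i)z,\quad [e_2,f_1]=-(1+i)z.
\end{gathered}
\end{equation}
The lower bounds use neither classification tables nor computer calculations. They come from the grading defined by an antilinear automorphism of least possible order.

We also improve Demarche's result over general fields in two ways. Theorem \ref{thm quaternion} lowers the dimension to $8$, and to $9$ for nilpotent Lie algebras, over every field of characteristic not $2$ with $\Br(K)[2]\neq 0$. Theorem \ref{thm cd} shows that, in characteristic zero and with no bound on the dimension, the exact condition for a counterexample to exist is $\cd\Gamma\geq2$. The consequence for unipotent groups is Corollary \ref{cor}.

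\begin{remark}
The lower bounds are proved for the extension $\C/\R$. We do not know whether $8$ and $9$ remain minimal over other fields, such as $\mathbb{Q}$.
\end{remark}

\section{Examples attached to a quaternion algebra}

Let $K$ be a field of characteristic not $2$, and let $A$ be a quaternion algebra over $K$, with basis $1,\qi,\qj,\qk$, where $\qi^2=\alpha\in K^\times$, $\qj^2=\beta\in K^\times$ and $\qk=\qi\qj=-\qj\qi$. Choose a $2$-dimensional $K^s$-vector space $S$, an identification $A\otimes_KK^s=\End(S)$, and a non-zero alternating form $\eps$ on $S$. We shall use the identities
\begin{equation}\label{eq eps}
\eps(qs,t)+\eps(s,qt)=\tr(q)\,\eps(s,t),\qquad \eps(s,r)t-\eps(t,r)s=\eps(s,t)r,
\end{equation}
valid for $q\in\End(S)$ and $r,s,t\in S$. Let $e(S)$ and $f(S)$ be two copies of $S$. In both constructions below, the brackets that are not determined by the listed ones are zero.

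Put $\Phi:=1+\qi+\qj$. Define $\mathfrak{s}_A:=\langle x,y\rangle\oplus e(S)\oplus f(S)\oplus\langle a,z\rangle$ by
\begin{gather*}
[e(s),e(t)]=\eps(s,t)a,\qquad [e(s),f(t)]=\eps(s,\Phi t)z,\\
[x,e(s)]=e(s)+f(\qi s),\qquad [x,f(s)]=[y,e(s)]=f(s),\\
[x,a]=2a+2\alpha z,\qquad [x,z]=[y,a]=2z.
\end{gather*}
The first line defines a $2$-step nilpotent Lie algebra of dimension $6$. It has a derivation $D$ equal to $1$ on $e(S)\oplus f(S)$ and to $2$ on $\langle a,z\rangle$. By \eqref{eq eps}, it also has, for each $q\in\End(S)$, a derivation $D_q$ sending $e(s)$ to $f(qs)$ and $a$ to $\tr(\Phi q)z$, and killing $f(S)$ and $z$. These derivations commute, and $x,y$ act by $D+D_{\qi}$ and $D_1$. Hence $\mathfrak{s}_A$ is a solvable Lie algebra of dimension $8$. For Hamilton's quaternions, with $\qi=\diag(i,-i)$ and $\qj=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, it is the Lie algebra \eqref{eq table}.

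Next, put $q_1:=\beta\qi-\alpha\qj$ and $q_2:=\beta\qi+\qk$. The subspace $Y:=\langle 1,q_1,q_2\rangle$ of $\End(S)$ is the orthogonal of $\qi+\qj+\qk$ for the trace form. Let $b$ be the projection of $\End(S)$ onto $Z:=\End(S)/\langle1,\qi\rangle$, and let $s*t$ be the endomorphism $r\mapsto\eps(s,r)t$. With $y(Y)$ a copy of $Y$, define $\mathfrak{u}_A:=e(S)\oplus y(Y)\oplus f(S)\oplus Z$ by
\begin{gather*}
[e(s),e(t)]=\eps(s,t)\,y(1),\qquad [y(q),e(s)]=f(qs),\qquad [e(s),f(t)]=b(s*t),\\
[y(q),y(1)]=b(q),\qquad [y(q_1),y(q_2)]=b(\qk).
\end{gather*}
The bracket is graded, the four summands having degrees $1,2,3,4$. Since $\dim S=2$, the Jacobi identity only has to be checked on $y(q),e(s),e(t)$. There it follows from $s*qt-t*qs=\eps(s,t)q$, a consequence of \eqref{eq eps}. Hence $\mathfrak{u}_A$ is a $4$-step nilpotent Lie algebra of dimension $9$.

\begin{theorem}\label{thm quaternion}
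The Lie algebras $\mathfrak{s}_A$ and $\mathfrak{u}_A$ have field of moduli $K$. For a field $L$ with $K\subset L\subset K^s$, each of them is defined over $L$ if and only if $A\otimes_KL$ is split.
\end{theorem}

By Merkurjev's theorem, a non-split $A$ exists precisely when $\Br(K)[2]\neq0$. As in \cite{Dem}, the obstruction comes from a canonical subquotient on which automorphisms can only act by scalars. Here this subquotient has dimension $2$, as it does in \cite{DM}.

\begin{proof}
The $A\otimes_KK^s$-module $S$, together with $\eps$, is unique up to isomorphism, because every element of $K^s$ is a square. A Galois conjugate of either Lie algebra is obtained by the same construction from the conjugate of $(S,\eps)$, so the field of moduli is $K$. If $L$ splits $A$, both constructions can be carried out over $L$.

Conversely, fix an $L$-form of one of the two Lie algebras, and call an object \emph{rational} if it is defined over $L$. In each case we find a rational subquotient $E$ identified with $S$. The rational endomorphisms of $E$ form an $L$-structure $M\cong M_2(L)$ on $\End(S)$. It suffices to show that $\qi,\qj\in M$, since then $A\otimes_KL\cong M$.

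Let $\g=\mathfrak{s}_A$. Its derived ideals are $\g'=e(S)\oplus f(S)\oplus\langle a,z\rangle$ and $\g''=\langle a,z\rangle$. We have $\tr\ad x=8\neq0$, and the kernel of $\tr\ad$ is $\n=\langle y\rangle\oplus\g'$. Thus
\[
F:=[\n,\g'/\g'']\cong f(S),\qquad E:=(\g'/\g'')/F\cong e(S),\qquad [\n,\g'']=\langle z\rangle
\]
are rational. Choose rational elements $x_0\equiv x+\mu y$ and $y_0\equiv\nu y$ modulo $\g'$, with $\nu\neq0$. Both $\ad y_0$ and $\ad x_0-1$ induce rational maps $E\to F$, and the first one is bijective. Therefore $\nu^{-1}(\qi+\mu)\in M$, and taking the traceless part gives $\nu^{-1}\qi\in M$.

The bracket induces a rational pairing $E\times F\to\langle z\rangle$. Identify $F$ with $E$ through $\ad y_0$, and compare this pairing with a rational alternating form on $E$. We find that a non-zero multiple of $\Phi$ lies in $M$. As $\tr\Phi=2$, we get $\Phi\in M$. As $\tr(\qi\Phi)=2\alpha\in L^\times$, we get $\nu\in L$. Hence $\qi$ and $\qj=\Phi-1-\qi$ lie in $M$.

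Now let $\g=\mathfrak{u}_A$. The third and fourth terms of the lower central series are $f(S)\oplus Z$ and $Z$. For $s\neq0$, the plane $s*S$ contains no invertible element, so it is not $\ker b$. Hence the centralizer of $f(S)\oplus Z$ is $y(Y)\oplus f(S)\oplus Z$. The filtration by degree is therefore rational, and we may pass to the associated graded Lie algebra and assume that the four summands are rational.

Put $E=e(S)$. A non-zero rational element of $[E,E]=\langle y(1)\rangle$ identifies $f(S)$ with $E$. The bracket $y(Y)\times E\to f(S)$ then shows that $Y\subset\End(S)$ is rational, and that its traceless part $\langle q_1,q_2\rangle$ corresponds to a rational plane in $y(Y)$. The bracket $E\times f(S)\to Z$ shows that a non-zero multiple of $b$ is rational. So the subspaces
\[
Y,\qquad \ker b=\langle1,\qi\rangle,\qquad b^{-1}\big(\langle[y(q_1),y(q_2)]\rangle\big)=\langle1,\qi,\qk\rangle
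\]
are rational. Taking traceless parts and orthogonals, we see that the lines spanned by $\qi$, $\qj$, $\qk$ and $\qi+\qj+\qk$ are rational. If $\nu(\qi+\qj+\qk)\in M$ with $\nu\neq0$, it follows that $\nu\qi,\nu\qj,\nu\qk\in M$. Finally $(\nu\qi)(\nu\qj)=\nu\cdot\nu\qk$ forces $\nu\in L$, so $\qi,\qj\in M$.
\end{proof}

\section{Main result}

We now work over $\C$. A Lie algebra is isomorphic to its conjugate if and only if it has an antilinear automorphism. It has a real form if and only if it has an antilinear automorphism of order $2$.

\subsection{Preliminary reductions}

The following lemma is proved in \cite{BGG} for $2$-step nilpotent Lie algebras.

\begin{lemma}\label{lem sum}
If $\g$ is pseudo-real, then so is $\g\oplus\C$.
\end{lemma}

\begin{proof}
Clearly $\mathfrak{m}:=\g\oplus\C$ is isomorphic to its conjugate. Its center is not contained in $[\mathfrak{m},\mathfrak{m}]$. A real form of $\mathfrak{m}$ would therefore contain a central element $c\notin[\mathfrak{m},\mathfrak{m}]$, and $\mathfrak{m}/\C c$ would have a real form. Choose a hyperplane $I\supset[\mathfrak{m},\mathfrak{m}]$ containing neither $c$ nor the factor $\C$. Then $I$ is an ideal and $\mathfrak{m}/\C c\cong I\cong\g$, a contradiction.
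\end{proof}

\begin{lemma}\label{lem finite}
If $\g$ has an antilinear automorphism, then it has one whose order is a power of $2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an antilinear automorphism, and let $G$ be the Zariski closure of $\langle\sigma\rangle$ in the group of $\R$-linear bijections of $\g$. It is a commutative Lie group with finitely many components, made of linear and antilinear automorphisms. Its identity component $G^0$ is divisible and consists of linear maps. Hence $\sigma^N=g^N$ for some $N\geq1$ and $g\in G^0$. Then $\sigma g^{-1}$ has finite order, and a suitable odd power of it is as required.
\end{proof}

Until the end of \S\ref{sub two}, we assume the following, and we seek a contradiction.
\begin{quote}
$(*)$ The Lie algebra $\g$ is pseudo-real. It is either nilpotent of dimension $8$, or solvable and non-nilpotent of dimension at most $7$.
\end{quote}
Choose an antilinear automorphism $\sigma$ whose order $2m$ is the least possible power of $2$. Thus $m\geq2$. Put $\theta:=\sigma^2$ and $\zeta:=e^{2\pi i/m}$, and let $\g_j$ be the $\zeta^j$-eigenspace of $\theta$. Then $\g=\bigoplus_{j\in\Z/m}\g_j$ is a grading and $\sigma\g_j=\g_{-j}$. On $\g_{m/2}$ we have $\sigma^2=-1$, so every $\sigma$-stable subspace of $\g_{m/2}$ has even dimension.

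Call a Lie algebra grading $\g=\bigoplus_{w\in\Z}\g^{(w)}$ \emph{reducing} if $\sigma\g^{(w)}=\g^{(-w)}$ for all $w$, and $\g^{(w)}$ is contained in the sum of the $\g_j$ with $j\equiv w\pmod 2$. We refer to $w$ as the \emph{weight}, and to $j$ as the \emph{degree}.

\begin{lemma}\label{lem reducing}
There is no reducing grading.
\end{lemma}

\begin{proof}
Given one, choose $t$ with $t^2=\zeta^{-1}$, and let $h$ act on $\g^{(w)}$ by $t^w$. This automorphism commutes with $\sigma$, and $(h\sigma)^2$ acts on $\g_j\cap\g^{(w)}$ by $\zeta^{j-w}$. As $j-w$ is even, the order of $h\sigma$ divides $m$. This contradicts the choice of $\sigma$.
\end{proof}

Let $\n$ be the nilradical of $\g$. It contains $[\g,\g]$, and consists of the elements $x$ such that $\ad x$ is nilpotent.

\begin{lemma}\label{lem nilradical}
We have $\g_j\subset\n$ for all $j\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ acts non-trivially on $\g/\n$, so that $\dim\g\leq7$. The \emph{roots} of $\g$ are the non-zero characters occurring in the composition factors of the adjoint representation. They span $(\g/\n)^*$, and $\sigma$ permutes them, preserving multiplicities. A Cartan subalgebra $\h$ surjects onto $\g/\n$, and $\g$ is the direct sum of $\h$ and of the root spaces.

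Some root is moved by $\theta$. Its orbit under $\sigma$ has $4$ elements, since this number is a power of $2$ between $4$ and $7$. We write them as $\lambda\pm\alpha$ and $\sigma\lambda\pm\beta$, where $\theta\lambda=\lambda$, $\theta\alpha=-\alpha\neq0$ and $\beta=\sigma\alpha$. The forms $\alpha$ and $\beta$ are linearly independent, so $\dim\h\geq2$ and these four roots have multiplicity one. If there were a fifth root, it would be fixed by $\sigma$, and we would have $\dim\h=2$. This is impossible, as $\theta$ would then be $-1$ on $(\g/\n)^*=\langle\alpha,\beta\rangle$. So $\g$ is the sum of $\h$ and of four root lines, with $\dim\h\leq3$. The sum of two roots is never a root, and it can vanish only if $\lambda=0$.

If $\lambda\neq0$, then $\h\cong\g/\n$ is abelian, $\g=\h\ltimes\C^4$, and $\sigma$ preserves $\C\lambda$. The antilinear involution of $\h^*$ which agrees with $\sigma$ on $\C\lambda$ and exchanges $\alpha$ and $\beta$ permutes the roots. It therefore lifts to an antilinear involution of $\g$.

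If $\lambda=0$, then $\z:=\h\cap\n$ has dimension at most $1$ and is central. Choose $x,y\in\h$ dual to $\alpha,\beta$, and root vectors $e_{\pm\alpha},e_{\pm\beta}$. The brackets $[x,y]$, $[e_\alpha,e_{-\alpha}]$ and $[e_\beta,e_{-\beta}]$ lie in $\z$. After rescaling $e_\alpha$ and $e_\beta$, those which are non-zero are equal, and $\g$ has a basis with integer structure constants.

In both cases $\g$ has a real form, contrary to $(*)$.
\end{proof}

Let $\n=\n^1\supset\n^2\supset\cdots$ be the lower central series of $\n$. Its terms are ideals of $\g$ stable under $\sigma$. The \emph{depth} of a non-zero $v\in\n$ is the largest $l$ such that $v\in\n^l$. A non-zero bracket of two elements of $\n$ is strictly deeper than both.

\begin{proposition}\label{prop order four}
We have $m=2$.
\end{proposition}

\begin{proof}
Assume $m\geq4$; we construct a reducing grading. Put $Q:=\g_{m/2}$. The sum $U$ of the $\g_j$ with $j\neq0,m/2$ has a homogeneous basis $u_1,\sigma u_1,\dots,u_p,\sigma u_p$ adapted to the filtration by the $\n^l$. Let $d_a$ be the degree of $u_a$, and call $\langle u_a,\sigma u_a\rangle$ a \emph{block}, odd or even according to the parity of $d_a$. We may assume that $d_a\equiv1\pmod 4$ for odd blocks. There is at least one odd block, since $\theta$ has order $m$. Also $p\leq4$, and $p\leq3$ if $Q\neq0$.

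The bracket of a block with itself lies in $\g_0$, as does $[Q,Q]$. By depth, the bracket of a block with $\n$ has no component in that block. So a non-zero structure constant which does not involve $\g_0$ links either three distinct blocks, or two distinct blocks and $Q$. It gives a \emph{relation} of one of the types
\[
\text{(I)}\quad \pm d_a\pm d_b\pm d_c=0,\qquad\qquad\text{(II)}\quad\pm d_a\pm d_b=m/2 .
\]
Give weight $0$ to $\g_0\oplus Q$, weight $w_a\equiv d_a\pmod2$ to $u_a$, and weight $-w_a$ to $\sigma u_a$. This is a reducing grading provided that two conditions hold:
\begin{itemize}
\item for each relation, the corresponding signed sum of the $w_a$ is zero;
\item either $\g_0=0$, or the weight depends only on the degree.
\end{itemize}

\emph{Case 1: $m\geq8$.} A relation involves either no odd block or two of them. A relation of type (II) between odd blocks involves the difference of their degrees, because $4$ divides $m/2$. If no relation of type (I) involves odd blocks, take $w_a=1$ on odd blocks and $w_a=0$ on even blocks. Otherwise there is an even block, and there are two or three odd blocks.

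Suppose that there are exactly two odd blocks, numbered $1$ and $2$. There are at most two even blocks, and only one if $Q\neq0$, so every relation involves both odd blocks. Take $w_1=w_2=1$, weight $\pm2$ in degree $\pm(d_1+d_2)$, and weight $0$ in all other even degrees. This works because $d_1+d_2\equiv2\pmod4$ differs from its opposite, from $0$, from $m/2$ and from $\pm(d_1-d_2)$.

Suppose that blocks $1,2,3$ are odd. Then block $4$ is even and $\g=U$. If $4$ divides $d_4$, the relations have the form $d_a-d_b=\pm d_4$, and we take $w_1=w_2=w_3=1$ and $w_4=0$. Otherwise each pair $a<b\leq3$ gives at most one relation, of the form $d_a+d_b=\epsilon_{ab}d_4$ with $\epsilon_{ab}=\pm1$. Put $\epsilon_{ab}=1$ if there is none. The three equations $w_a+w_b=2\epsilon_{ab}$ have a solution in odd integers, namely $w_1=\epsilon_{12}+\epsilon_{13}-\epsilon_{23}$ and so on. Take these values and $w_4=2$.

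\emph{Case 2: $m=4$.} Now $u_1,\dots,u_p$ is a basis of $\g_1$, which we order by increasing depth. There is no relation of type (I). The relations of type (II) come from the brackets $[u_a,u_b]\in Q$ and
\[
[e,u_a]=\sum_{b>a}\ell_{ab}(e)\,\sigma u_b\qquad(e\in Q),
\]
and from their images under $\sigma$. If all these vanish, take all $w_a=1$. Otherwise $Q\neq0$ and $p\in\{2,3\}$.

Suppose $\g_0\neq0$. Then $p=2$ and $\dim Q=2$, so all non-zero elements of $Q$ have the same depth. If $[u_1,u_2]\neq0$, then $Q$ is deeper than $u_2$, so $\ell_{12}=0$, and we put $Q_+:=[\g_1,\g_1]$. If $[u_1,u_2]=0$, let $Q_+:=\ker\ell_{12}$ be the centralizer of $\g_1$ in $Q$. In both cases $Q_+$ is a $\g_0$-stable line with
\[
Q=Q_+\oplus\sigma Q_+,\qquad [\g_1,\g_1]\subset Q_+,\qquad [Q_+,\g_1]=0 .
\]
So the weights $-2,-1,0,1,2$ on $\sigma Q_+,\g_{-1},\g_0,\g_1,Q_+$ define a reducing grading.

Suppose $\g_0=0$. Join $a<b$ by an edge if $[u_a,u_b]\neq0$ or $\ell_{ab}\neq0$. The condition on the weights is $w_a+w_b=0$ along each edge. It has a solution with $w_a=\pm1$ unless the graph is a triangle. Assume that it is, so that $p=3$ and $\dim Q=2$. We change the basis of $\g_1$ so as to remove an edge. Let $\delta$ be the depth of $Q$ and $\delta_a$ that of $u_a$. For $a<b$, note that $[u_a,u_b]\neq0$ implies $\delta>\delta_b$, whereas $\ell_{ab}\neq0$ implies $\delta<\delta_b$.
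\begin{itemize}
\item If $\delta\geq\delta_3$, all $\ell_{ab}$ vanish. The map $\Lambda^2\g_1\to Q$ has a non-zero kernel, and every element of $\Lambda^2\g_1$ is decomposable. So $[u_2,u_3]=0$ in a suitable basis.
\item If $\delta_2<\delta<\delta_3$, the edges come from $z:=[u_1,u_2]$, $\ell_{13}$ and $\ell_{23}$. As $[\g_1,\g_{-1}]=0$, the Jacobi identity gives $[\sigma z,\g_1]=0$. So $\ell_{13}$ and $\ell_{23}$ are proportional, and a change of basis in $\langle u_1,u_2\rangle$ kills one of them.
\item If $\delta\leq\delta_2$, the edges come from $\ell_{12},\ell_{13},\ell_{23}$. As $[Q,Q]=0$, the expression $[e',[e,u_1]]=\ell_{12}(e)[e',\sigma u_2]$ is symmetric in $e,e'\in Q$. Hence $\ker\ell_{12}=\sigma(\ker\ell_{23})\neq\ker\ell_{23}$, and we can write $\ell_{13}=\mu\ell_{12}+\nu\ell_{23}$. In the basis $u_1-\nu u_2,\ u_2+\bar\mu u_3,\ u_3$, the form $\ell_{13}$ becomes zero.
\end{itemize}
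In every case we obtain a reducing grading, contrary to Lemma \ref{lem reducing}.
\end{proof}

\subsection{Quaternionic frames}

We now have $\g=\g_0\oplus V$, where $V:=\g_1\subset\n$ and $\sigma^2=-1$ on $V$. Write $\dim V=2d$, with $1\leq d\leq4$. The fixed points of $\sigma$ in $\g_0$ form a solvable real Lie algebra $\kk$, with $\g_0=\kk\otimes\C$.

Let $S=\C^2$, $\eps=\det$ and $J(s_1,s_2)=(-\bar s_2,\bar s_1)$. The endomorphisms of $S$ commuting with $J$ form the algebra $\HH$ of quaternions, and $\eps(qs,t)=\eps(s,\bar qt)$ for $q\in\HH$. A \emph{frame} is an identification of $V$ with a sum $S_1\oplus\dots\oplus S_d$ of copies of $S$, under which $\sigma$ acts as $J$ on each summand.

In a frame, each $y\in\kk$ acts on $V$ by a matrix $R(y)\in M_d(\HH)$. For each $\xi\in\kk^*$ there is a unique hermitian matrix $B^\xi\in M_d(\HH)$ such that
\[
\xi([v,v'])=\sum_{i,j}\eps(v_i,B^\xi_{ij}v'_j)\qquad(v,v'\in V).
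\]
A change of frame $g\in\GL_d(\HH)$ replaces $R$ by $g^{-1}Rg$ and $B$ by $g^*Bg$. The Jacobi identity for one element of $\kk$ and two elements of $V$ reads
\begin{equation}\label{eq inv}
B^{\xi\circ\ad y}=R(y)^*B^\xi+B^\xi R(y).
\end{equation}

\begin{lemma}\label{lem criterion}
Let $\psi=\diag(u_1,\dots,u_d)$, where $u_l\in\HH$ and $u_l^2=-1$. There is no pair consisting of a sign $\eta=\pm1$ and an automorphism $\iota$ of $\kk$, with $\iota^2=1$, such that
\[
R(\iota y)=\psi R(y)\psi^{-1},\qquad [\psi v,\psi v']=\eta\,\iota[v,v']\qquad(y\in\kk,\ v,v'\in V).
\]
In particular, the entries of all the matrices $R(y)$ and $B^\xi$ cannot lie in one commutative subfield of $\HH$.
\end{lemma}

\begin{proof}
Choose $\omega\in\C$ with $\omega^2=\eta$. The map $\varphi$ equal to $\iota$ on $\g_0$ and to $\omega\psi$ on $V$ would be an automorphism of $\g$. We would have $(\varphi\sigma)^2=\iota^2=1$ on $\g_0$ and $(\varphi\sigma)^2=\omega\bar\omega\,\psi^2\sigma^2=1$ on $V$, contrary to $(*)$. If all entries lie in $\R+\R u$ with $u^2=-1$, take $u_l=u$, $\iota=1$ and $\eta=1$.
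\end{proof}

\begin{lemma}\label{lem depth}
If $W$ is a non-zero subspace of $V$ and $y\in[V,W]$, then $[y,V]$ does not contain $W$.
\end{lemma}

\begin{proof}
Let $l$ be maximal with $W\subset\n^l$. Then $[y,V]\subset\n^{l+2}$.
\end{proof}

\begin{proposition}\label{prop d}
We have $d=2$.
\end{proposition}

\begin{proof}
If $d=4$, then $\g$ is abelian. If $d=1$, the $B^\xi$ are real, and $R(\kk)$ is a solvable Lie subalgebra of $\HH=\R\oplus\mathfrak{su}(2)$. It thus lies in a commutative subfield, contrary to Lemma \ref{lem criterion}. It remains to exclude $d=3$.

If $\g$ is not nilpotent, then $\kk=\R x$ and $\n=V$, so $[V,V]=0$. The operator $\ad x$ on $V$ commutes with $\sigma$. Its matrix is similar to its conjugate, hence to a real matrix, and $\g$ has a real form.

So $\g$ is nilpotent, $\kk$ is abelian of dimension $2$, and the $R(y)$ are commuting nilpotent matrices. For a basis $y_1,y_2$ of $\kk$, write $R^k=R(y_k)$, and let $B^1,B^2$ correspond to the dual basis. By \eqref{eq inv},
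\begin{equation}\label{eq inv0}
(R^k)^*B+BR^k=0\qquad\text{for }B=B^1,B^2.
\end{equation}
The Jacobi identity for two vectors of $S_i$ and one of $S_j$, combined with \eqref{eq eps}, gives
\begin{equation}\label{eq jacobi}
\sum_{k=1}^2\big(R^k_{lj}B^k_{ii}-R^k_{li}B^k_{ij}\big)=0\qquad\text{for all }i,j,l.
\end{equation}
In each of the following cases we bring all entries into one commutative subfield, contradicting Lemma \ref{lem criterion}. Recall that the diagonal entries of $B^k$ are real, and that every quaternion lies in a commutative subfield. The $E_{ij}$ are the matrix units.

\emph{Case 1: $R=0$.} Diagonalize $B^1$. Then rescale $S_2$ and $S_3$ by unit quaternions to make $B^2_{12}$ and $B^2_{13}$ real. Only $B^2_{23}$ and its conjugate can be non-real.

\emph{Case 2: $R(y)^2\neq0$ for some $y$.} We may assume that $R^1=N:=E_{21}+E_{32}$. Then $R^2=qN+q'N^2$ with $q,q'\in\HH$. By \eqref{eq inv0}, $B_{23}=B_{33}=0$ and $B_{13}=-B_{22}$ is real, for $B=B^1,B^2$. Put $W=S_2\oplus S_3$. By Lemma \ref{lem depth}, every $y\in\kk\cap[V,W]$ has $R(y)\in\HH N^2$.

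If $q\notin\R$, this forces $[V,W]=0$, so only the entries $B^k_{11}$ can be non-zero. A change of frame $1+cN$ preserves $N$ and $W$, and replaces $q'$ by $q'+qc-cq$. For a suitable $c\in\HH$, this lies in $\R+\R q$.

If $q\in\R$, we may assume $q=0$ by changing $y_2$. Then $[V,W]\subset\C y_2$, so $B^1_{12}=0$. Now \eqref{eq jacobi} with $(i,j,l)=(1,2,3)$ gives $q'B^2_{12}=B^1_{11}\in\R$. So $q'$ and $B^2_{12}$ lie in a common commutative subfield.

In the remaining cases, every non-zero $R(y)$ has square zero, hence rank one over $\HH$. Any two of them have the same kernel or the same image, since otherwise their sum would have rank two.

\emph{Case 3: all non-zero $R(y)$ have the same kernel and the same image.} We may assume that $R^1=E_{31}$ and $R^2=qE_{31}$, where either $q=0$ or $q\notin\R$. By \eqref{eq inv0}, $B^k_{23}=B^k_{33}=0$. Rescale $S_2$ to make $B^2_{12}$ real. By \eqref{eq jacobi} with $(i,j,l)=(1,2,3)$, we have $B^1_{12}=-qB^2_{12}$. By Lemma \ref{lem depth}, $R$ vanishes on $\kk\cap[V,S_3]$. If $q=0$, this gives $B^1_{13}=0$, and only $B^2_{13}$ and its conjugate can be non-real. If $q\notin\R$, it gives $B^1_{13}=B^2_{13}=0$, and all entries lie in $\R+\R q$.

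\emph{Case 4: $R^1$ and $R^2$ have the same kernel and different images.} We may assume that $R^1=E_{21}$ and $R^2=E_{31}$. By \eqref{eq inv0}, $B^k_{23}=0$. By \eqref{eq jacobi} with $i=1$ and $j,l\in\{2,3\}$, we have $B^k_{12}=B^k_{13}=0$. All entries are real.

\emph{Case 5: $R^1$ and $R^2$ have the same image and different kernels.} We may assume that $R^1=E_{31}$ and $R^2=E_{32}$. By \eqref{eq inv0}, the last column of each $B^k$ is zero. By \eqref{eq jacobi} with $(i,j,l)=(1,2,3)$ and $(2,1,3)$, we have $B^1_{12}=B^2_{11}$ and $B^2_{21}=B^1_{22}$. All entries are real.
\end{proof}

\subsection{The case $d=2$}\label{sub two}

Now $\dim\kk=4$ if $\g$ is nilpotent, and $\dim\kk\leq3$ otherwise.

\begin{lemma}\label{lem real}
Every $x\in\kk$ has only real eigenvalues on $V$.
\end{lemma}

\begin{proof}
Suppose that $x$ has a non-real eigenvalue on $V$. Then $x\notin\n$ and $\dim\kk\leq3$. For $t\in\R$, let $\g^t$ be the sum of the generalized eigenspaces of $\ad x$ for the eigenvalues with imaginary part $t$. This is a grading, compatible with $\theta$, and $\sigma\g^t=\g^{-t}$. The values of $t$ on $V$ are $\pm\mu,\pm\nu$, with $\mu\geq\nu\geq0$ and $\mu>0$. Either $\g_0=\g_0^0$, or $\g_0=\C x\oplus Y$ with $Y=\langle y,\sigma y\rangle$ and $y\in\g^\kappa$ for some $\kappa>0$.

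If $\mu=\nu$, give weight $\pm1$ to $V^{\pm\mu}$, weight $0$ to $\g_0^0$, and, if $Y$ is present, weights $2,-2$ to $y,\sigma y$. This is a reducing grading. So $\mu>\nu$, and $V=E\oplus F$ with $E=V^\mu+V^{-\mu}$ and $F=V^\nu+V^{-\nu}$.

If $\g_0=\g_0^0$, then $E$ and $F$ are $\kk$-stable and $[E,F]=0$. As in the case $d=1$, the action of $\kk$ on each of them commutes with some square root of $-1$ in $\HH$. This contradicts Lemma \ref{lem criterion}, with $\iota=1$ and $\eta=1$.

So $Y$ is present and $\n=E\oplus F\oplus Y$. The bracket of each of these three planes with itself lies in $\g_0^0\cap\n=0$. Each $\n^l$ is stable under $\sigma$ and $\ad x$, so it is a sum of some of these planes. By depth, at most one pair of planes has a non-zero bracket, and this bracket lies in the third plane.

Choose non-zero $e\in V^\mu$ and $f\in V^\nu$. We claim that, for a suitable $f$, at most one bracket between $e,\sigma e,f,\sigma f,y,\sigma y$ is non-zero, up to antisymmetry and the action of $\sigma$. If $\nu>0$, this holds because a non-zero bracket requires $\kappa=\mu+\nu$ or $\kappa=\mu-\nu$, and these exclude each other. If $\nu=0$, a non-zero bracket requires $\kappa=\mu$. It is then determined by the vector $[y,\sigma e]\in F$, or by the map $\ad y:F\to\C e$, or by the map $\ad e:F\to\C y$. We choose $f$ to span the line of this vector or the kernel of this map. This proves the claim.

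The six vectors are eigenvectors of $\ad x$; when $\nu=0$, this is because a quaternion with real eigenvalues is a real scalar. Give weight $0$ to $x$ and weight $1$ to $e$ and $f$. The one remaining bracket is homogeneous for a suitable weight $0$ or $\pm2$ on $y$. We get a reducing grading, a contradiction.
\end{proof}

By Lie's theorem, $\kk$ has a common eigenvector $f\in V$. By Lemma \ref{lem real}, it acts by real scalars on $\langle f,\sigma f\rangle$ and on the quotient of $V$ by this plane. So there are frames in which
\[
R(y)=\begin{pmatrix}\lambda_1(y)&0\\ \rho(y)&\lambda_2(y)\end{pmatrix},\qquad\lambda_1,\lambda_2\in\kk^*,\quad \rho:\kk\to\HH .
\]
We call such frames \emph{triangular}. Define $a,c\in\kk$ and an $\R$-linear map $b:\HH\to\kk$ by
\[
\xi(a)=B^\xi_{11},\qquad \xi(b(q))=2\re(B^\xi_{12}q),\qquad \xi(c)=B^\xi_{22}.
\]
They determine the bracket on $V$, and they lie in $[V,V]\subset\n$. Endow $\HH$ with the scalar product $(q\,|\,q')=\re(\bar qq')$. Then \eqref{eq inv} becomes
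\begin{equation}\label{eq abc}
\begin{aligned}
{}[y,a]&=2\lambda_1(y)a+b(\rho(y)),\\
[y,b(q)]&=(\lambda_1+\lambda_2)(y)\,b(q)+2(\rho(y)\,|\,q)\,c,\\
[y,c]&=2\lambda_2(y)c .
\end{aligned}
\end{equation}
Put $\z:=b(\HH)$. Both $\z$ and $c$ lie in $[V,S_2]$, so Lemma \ref{lem depth} gives
\begin{equation}\label{eq kernel}
\z+\R c\subset\ker\rho .
\end{equation}
If $\lambda_1=\lambda_2$, then $\rho$ vanishes on $[\kk,\kk]$. If moreover $c=0$, the change of frame $1+qE_{21}$ adds $b(q)$ to $a$ and leaves the other data unchanged.

A \emph{half-turn} is an orthogonal involution of $\HH$ whose fixed space is a plane. If $p_1,p_2$ is an orthonormal basis of this plane, the half-turn is $q\mapsto u_2qu_1^{-1}$, where $u_1=p_1^{-1}p_2$ and $u_2=p_2p_1^{-1}$ have square $-1$. So Lemma \ref{lem criterion} says that \emph{there is no triple $(\tau,\iota,\eta)$, consisting of a half-turn, an automorphism of $\kk$ with $\iota^2=1$, and a sign, such that}
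\begin{equation}\label{eq halfturn}
\lambda_l\iota=\lambda_l\ \ (l=1,2),\qquad\rho\iota=\tau\rho,\qquad \iota b=\eta\,b\tau,\qquad \iota a=\eta a,\qquad\iota c=\eta c .
\end{equation}
We shall construct such a triple in every case, with $\eta=1$ unless otherwise stated.

Put $P:=\rho(\kk)$ and $P':=(\ker b)^\perp$, of dimensions $r$ and $r'$. We identify $\z$ with $P'$ through $b$, and any complement of $\ker\rho$ in $\kk$ with $P$ through $\rho$. If $\dim(P+P')\leq2$, a half-turn fixing $P+P'$ pointwise satisfies \eqref{eq halfturn} with $\iota=1$. Together with \eqref{eq kernel}, this shows that in every triangular frame
\begin{equation}\label{eq ranks}
3\leq\dim(P+P')\leq r+r'\leq\dim\kk .
\end{equation}

\begin{proposition}\label{prop nilpotent}
The Lie algebra $\g$ is nilpotent.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq ranks}, $\dim\kk=r+r'=3$, so $\ker\rho=\z\subset\n$ in every triangular frame. If $\lambda_1(x)\neq\lambda_2(x)$ for some $x$, we can choose $S_1$ to be an eigenspace of $x$. Then $\rho(x)=0$ although $x\notin\n$, which is absurd. So $\lambda_1=\lambda_2=:\lambda$, and $[\kk,\kk]\subset\z$.

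By \eqref{eq abc} and \eqref{eq kernel}, for every $y\in\kk$ the operator $D_y:=\ad y-2\lambda(y)$ has square zero on $\z$, and $[\z,\z]=0$. If $\lambda$ were zero, all elements of $\kk$ would be ad-nilpotent on $\g$, and $\g$ would be nilpotent. So we can choose $x$ with $\lambda(x)=1$. As $\ad x$ is invertible on $\z$ and zero on $\kk/\z$, we have $\kk=\h\oplus\z$, where $\h$ is the centralizer of $x$. This subalgebra is non-zero and abelian. The first formula of \eqref{eq abc}, applied to $x$, shows that $a\in\z$.

For non-zero $y\in\h$ we get $0=D_y^2a=2|\rho(y)|^2c$, so $c=0$. Then $D_y$ vanishes on $\z$, and $b(\rho(y))=D_ya=0$. Thus $P\perp P'$. After a change of frame, $a=0$. Choose a half-turn $\tau$ preserving $P$, $P'$ and the linear form $\lambda$ on $\h\cong P$, and let $\iota$ act as $\tau$ on $\h\cong P$ and on $\z\cong P'$. The bracket of $\kk$ is given by $[y,z]=2\lambda(y)z$ for $y\in\h$ and $z\in\z$, so $\iota$ is an automorphism. It satisfies \eqref{eq halfturn}, a contradiction.
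\end{proof}

\begin{proposition}\label{prop contradiction}
No Lie algebra satisfies $(*)$.
\end{proposition}

\begin{proof}
We are left with $\g$ nilpotent, $\dim\kk=4$ and $\lambda_1=\lambda_2=0$.

\emph{Case 1: $\rho=0$.} Every frame is triangular. The subspace $\z$ is central and has codimension at most $1$ by \eqref{eq ranks}, so $\kk$ is abelian. Choose a frame in which some non-zero $B^\xi$ is diagonal. Then $\xi$ vanishes on $\z$, but not on both $a$ and $c$. So the map
\[
\R\oplus\HH\oplus\R\to\kk,\qquad(\mu,q,\nu)\mapsto\mu a+b(q)+\nu c
\]
is onto, and its kernel is a plane. Let $\tau$ be a half-turn fixing pointwise the projection of this plane to $\HH$. Then $1\oplus\tau\oplus1$ induces an involution $\iota$ of $\kk$ satisfying \eqref{eq halfturn}.

\emph{Case 2: $\rho\neq0$ and $c\neq0$.} For any $y$ with $\rho(y)\neq0$, the vectors
\[
a,\qquad[y,a]=b(\rho(y)),\qquad[y,[y,a]]=2|\rho(y)|^2c
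\]
are linearly independent, since they form a Jordan chain for $\ad y$. In particular we cannot take $y=a$, so $\rho(a)=0$. These three vectors therefore span $\ker\rho$. Hence $r=1$, and the centralizer of $y$ in $\ker\rho$ is $\R c$. By \eqref{eq abc}, $b(P^\perp)\subset\R c$. So $(P+P')^\perp=P^\perp\cap\ker b$ has dimension at least $2$, contrary to \eqref{eq ranks}.

From now on $\rho\neq0$ and $c=0$. Then $\z$ is central in $\kk$, we have $[y,a]=b(\rho(y))$ for all $y\in\kk$, and $\z$ has codimension $4-r-r'\leq1$ in $\ker\rho$.

\emph{Case 3: $\rho(a)=0$.} Write $\kk=\h\oplus\ker\rho$ as vector spaces, with $\h\cong P$.

(a) Suppose $r=3$. The ideal $\ker\rho$ is a line, hence central. So $b(P)=[\kk,a]=0$, that is, $P'\subset P^\perp$. The bracket of $\kk$ is given by an alternating form on $P$ with values in $\ker\rho$. Let $\tau$ fix $P^\perp$ and a non-zero vector in the kernel of this form. Then $\tau$ preserves the form, and we take $\iota=\tau$ on $\h$ and $\iota=1$ on $\ker\rho$.

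(b) Suppose $r\neq3$ and $a\in\z$. After a change of frame, $a=0$, and $P\perp P'$. If $r\leq2$ and $r'\leq2$, there is a half-turn equal to $1$ on $P$ and to $-1$ on $P'$, and we take $\iota=1$ and $\eta=-1$. Otherwise $(r,r')$ is $(4,0)$ or $(1,3)$, and $\kk=\h\oplus\z$ is abelian. Take any half-turn preserving $P$ and $P'$, and let $\iota$ act as $\tau$ on $\h$ and on $\z$.

(c) Suppose $r\neq3$ and $a\notin\z$. Then $\ker\rho=\R a\oplus\z$, and $(r,r')$ is $(1,2)$ or $(2,1)$. One of $P,P'$ is a line and the other is a plane. There is a half-turn $\tau$ which fixes the line pointwise and induces a reflection on the plane. Indeed, take for its fixed space the sum of a line in the plane and a line in the orthogonal plane, chosen to contain the two projections of the given line.

If $r=1$, let $\iota=1$ on $\h\oplus\R a$ and $\iota=\tau$ on $\z$. The only bracket to check is $[y,a]=b(\rho(y))$, which is fixed. If $r=2$, let $\iota=\tau$ on $\h$, $\iota=-1$ on $\ker\rho$, and $\eta=-1$. This $\iota$ respects $[\h,\h]\subset\ker\rho$ because $\tau$ has determinant $-1$ on $P$. It respects $[y,a]=b(\rho(y))$ because $b\tau=b$. In both cases \eqref{eq halfturn} holds.

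\emph{Case 4: $p:=\rho(a)\neq0$.} Since $b(p)=[a,a]=0$, we have $P'\subset p^\perp$. Put $\kk':=\rho^{-1}(p^\perp)$ and $P_0:=P\cap p^\perp$, so that $\kk'$ is an ideal and $\kk=\R a\oplus\kk'$. Write $\kk'=\h\oplus\ker\rho$, with $\h\cong P_0$.

We take for $\tau$ the half-turn equal to $-1$ on a plane $\Pi\subset p^\perp$ to be chosen; it fixes $p$. It suffices to find an automorphism $\iota$ of $\kk'$ with $\iota^2=1$, $\rho\iota=\tau\rho$ and $\iota b=b\tau$. Indeed, the formula $[y,a]=b(\rho(y))$ shows that $\iota$ then extends to $\kk$ by $\iota a=a$.

If $\ker\rho=\R w\oplus\z$ with $w\neq0$, then $\dim P_0+\dim P'=2$, and we choose $\Pi\supset P_0+P'$. Let $\iota$ be $-1,1,-1$ on $\h,\R w,\z$ respectively. We have $[\h,w]\subset\z$ by nilpotency. Moreover $[\h,\h]$ can be non-zero only if $\z=0$, in which case it lies in $\R w$. So $\iota$ is an automorphism.

If $\ker\rho=\z$, then $\dim P_0+\dim P'=3$. If one of $P_0,P'$ is zero, take any $\Pi$. Otherwise one of them is a line, and the other is the orthogonal in $p^\perp$ of a line; let $\Pi$ contain these two lines. In either case $\tau$ preserves $P_0$ and $P'$, and we let $\iota$ act as $\tau$ on $\h$ and on $\z$. The algebra $\kk'$ is abelian unless $\dim P_0=2$. In that case $\tau$ has determinant $-1$ on $P_0$ and equals $-1$ on $P'$, so $\iota$ respects the bracket $\Lambda^2\h\to\z$.

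Every case has led to a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Theorem \ref{thm quaternion}, applied to $K=\R$ and $A=\HH$, gives a pseudo-real solvable Lie algebra of dimension $8$ and a pseudo-real nilpotent one of dimension $9$. Lemma \ref{lem sum} gives all higher dimensions. By Lemma \ref{lem sum} and Proposition \ref{prop contradiction}, there is no pseudo-real nilpotent Lie algebra of dimension at most $8$, and no solvable one of dimension at most $7$.

It remains to consider a non-solvable $\g$ of dimension at most $7$ which is isomorphic to its conjugate. Let $\g=\mathfrak{l}\ltimes\rr$ be a Levi decomposition. If $\mathfrak{l}$ acts trivially on $\rr$, then $\g=\mathfrak{l}\oplus\rr$. The radical $\rr$ is isomorphic to its conjugate, so both factors have real forms.

Otherwise $\mathfrak{l}=\mathfrak{sl}_2$ and $\dim\rr\leq4$. Write $\rr=\rr_0\oplus\rr_1$, where $\rr_0$ is the subalgebra of invariants and $\rr_1$ is a sum of non-trivial simple modules. If $\rr_1$ is not simple, then $\rr$ is a sum of two standard modules. It is then abelian, and $\g$ is defined over $\mathbb{Q}$.

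So let $\rr_1$ be simple. Then $\dim\rr_0\leq2$, and $\rr_0$ acts on $\rr_1$ through a character $\chi$. The bracket $\Lambda^2\rr_1\to\rr$ has no component in $\rr_1$, because $\rr$ is solvable. It therefore has the form $\omega(\cdot,\cdot)z$, where $z\in\rr_0$ and $\omega$ is an invariant form defined over $\mathbb{Q}$; we put $z=0$ if the bracket vanishes. The Jacobi identity gives $[x,z]=2\chi(x)z$ for $x\in\rr_0$, and in particular $\chi(z)=0$.

If $\chi=0$, then $z$ is central in $\rr_0$. The pair $(\rr_0,z)$ is defined over $\mathbb{Q}$, hence so is $\g$. If $\chi\neq0$, choose $x$ with $\chi(x)=1$, and $y$ spanning $\ker\chi$, with $z\in\{0,y\}$. If $y=0$, then $\g$ is again defined over $\mathbb{Q}$. Otherwise $[x,y]=\lambda y$, and $\lambda$ is the only structure constant that may be irrational. As Levi subalgebras are conjugate, $\lambda$ depends only on the isomorphism class of $\g$. Hence $\lambda=\bar\lambda$, and $\g$ has a real form.
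\end{proof}

In characteristic zero, unipotent algebraic groups and nilpotent Lie algebras form equivalent categories \cite[Theorem 14.37]{M17}. Theorems \ref{thm main} and \ref{thm quaternion} thus give the following.

\begin{corollary}\label{cor}
Let $K$ be a field of characteristic zero with $\Br(K)[2]\neq0$. There is a unipotent group of dimension $9$ over $K^s$ which has field of moduli $K$ and no model over $K$. For $K=\R$, such a group exists in dimension $n$ if and only if $n\geq9$.
\end{corollary}

\section{Fields over which the obstruction occurs}

We finally replace the hypothesis $\Br(K)[2]\neq0$ by a necessary and sufficient one. One direction is an immediate application of a theorem of Springer. For the other, we encode a finite embedding problem in a configuration of points. This is in the spirit of the realization of gerbes as residual gerbes by Bragg and Lieblich \cite{BL24}.

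\begin{theorem}\label{thm cd}
For a field $K$ of characteristic zero, the following are equivalent.
\begin{enumerate}
\item The group $\Gamma=\Gal(K^s/K)$ has cohomological dimension at least $2$.
\item Some $2$-step nilpotent Lie algebra over $K^s$ has field of moduli $K$ and is not defined over $K$.
\item Some Lie algebra over $K^s$ has field of moduli $K$ and is not defined over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). Suppose that $\cd\Gamma\leq1$, and let $\g$ have dimension $n$ and field of moduli $K$. The $\GL_n$-orbit of its structure constants is stable under $\Gamma$, so it is a homogeneous space of $\GL_n$ defined over $K$. Over a perfect field of cohomological dimension at most $1$, every homogeneous space of an algebraic group receives an equivariant map from a torsor (Springer, see \cite[III.2.4, Theorem 3]{Serre}). By Hilbert 90, the orbit has a $K$-point, so $\g$ is defined over $K$. Thus (3) implies (1).

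Assume (1). There is a finite $\Gamma$-module $M$ with a non-zero class in $H^2(\Gamma,M)$. This class is inflated from a finite quotient $\Gal(F/K)$, where it defines an extension
\[
1\to M\to H\to\Gal(F/K)\to1
\]
such that $\Gamma\to\Gal(F/K)$ has no continuous lift to $H$. In particular $F\neq K$ and $|H|\geq4$. Write $F=K(t)$, and let $H$ act on $F$ through $\Gal(F/K)$.

Let $Z$ be the $K^s$-vector space with basis $(\delta_h)_{h\in H}$, and put $\delta=\sum_h\delta_h$. Consider the following families of vectors, with one family $\Sigma^g$ for each $g\neq1$ in $H$:
\[
\Sigma_1=\{\delta_h\}_{h\in H},\qquad\Sigma_2=\{\delta\},\qquad\Sigma_3=\{\delta+h(t)\delta_h\}_{h\in H},\qquad\Sigma^g=\{\delta_h+2\delta_{hg}\}_{h\in H}.
\]
These vectors span pairwise distinct lines. Assign distinct positive integers to the families, and let $m_v$ be the integer of the family containing $v$. Let $\g$ be the $2$-step nilpotent Lie algebra obtained from the central subspace $Z$ by adjoining, for each $v$ and each $1\leq l\leq m_v$, two basis vectors with $[x_{v,l},y_{v,l}]=v$. All other brackets are zero.

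Let $\gamma\in\Gamma$, and choose $h_0\in H$ with the same image in $\Gal(F/K)$. The $\gamma$-semilinear map sending $\delta_h$ to $\delta_{h_0h}$ permutes each family. It thus extends to a $\gamma$-semilinear automorphism of $\g$, and $\g$ has field of moduli $K$.

Suppose that $\g$ is defined over $K$. Then $\Gamma$ acts continuously on $\g$ by semilinear automorphisms $\varphi_\gamma$, which preserve $Z=[\g,\g]$. For $\xi\in Z^*$, the alternating form $\xi([\cdot,\cdot])$ on $\g/Z$ has determinant $\prod_v\xi(v)^{2m_v}$, up to a constant depending on the basis. By unique factorization, $\varphi_\gamma$ permutes the lines of each family.

The families $\Sigma_1$ and $\Sigma_2$ show that $\varphi_\gamma(\delta_h)=\mu\delta_{\pi(h)}$, for a scalar $\mu$ and a permutation $\pi$ of $H$. The families $\Sigma^g$ give $\pi(hg)=\pi(h)g$, so $\pi$ is the left translation by an element $h_\gamma$. The family $\Sigma_3$ gives $\gamma(t)=h_\gamma(t)$. Hence $\gamma\mapsto h_\gamma$ is a continuous homomorphism lifting $\Gamma\to\Gal(F/K)$. This contradiction proves (2).
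\end{proof}

\end{document}
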